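# Cohomology with Trivial Coefficients of All Unitary Easy Quantum Group Duals in All Degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cohomology with trivial coefficients of the discrete dual of every unitary easy quantum group is determined in every degree. Outside the hyperoctahedral case the Betti numbers are explicit. In the hyperoctahedral case the answer is the cohomology of an ordinary group with coefficients in an explicit signed permutation module. The proof uses no classification of categories of two-colored partitions.

## 1 Introduction

### 1.1 Background and context

Extending a construction of Banica and Speicher [1], Tarrago and Weber [19, 20] attached to every category $\mathcal C$ of two-colored partitions and every $n$ a compact quantum group $G$, called *unitary easy*. If $A$ is its Hopf $*$-algebra, the cohomology of the discrete dual is $H^d(\widehat G)=\operatorname{Ext}^d_A(\mathbb C,\mathbb C)$.

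Mang [12] computed $H^1(\widehat G)$ for all $\mathcal C$ and proposed this as a step towards the higher degrees; see also [13]. Beyond degree one, the computations known to us concern individual series: $O_n^+$ in [7], $S_n^+$ in [4], and $U_n^+$ in [8] (degree two) and [2] (all degrees, with a resolution for $B_n^{\#+}$ as well). The present article treats all categories in all degrees, taking the Betti numbers of $O_n^+$, $S_n^+$ and $U_n^+$ as input.

The method is to decompose $A$ by crossed products and amalgamated free products. Several ingredients have precursors.

- Our parameters outside the hyperoctahedral case, and the "brackets" of Section 4, are adapted from Mang and Weber [14, 15].
- Graph products of quantum groups were studied in [5]. Mang [11, Chapter 3] used such products to describe the easy quantum groups between $U_n$ and $U_n^+$.
- Proposition 5.5 extends the crossed product description of group-theoretical easy quantum groups by Raum and Weber [16].
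- Amalgamation over rows of a magic matrix occurs in the work of Fima and Troupel [10] on free wreath products.
- The walls and gates of Section 5 are modeled on those of cube complexes [18].

### 1.2 Main result

A partition is written as a word whose letters name the blocks and whose exponents $c_t=\pm1$ are the colors. As in [12, 20], there are four cases, according to which of $a^+b^-$ and $a^+a^-a^+a^-$ belong to $\mathcal C$: neither (case $\mathcal O$), only the first ($\mathcal B$), only the second ($\mathcal H$), or both ($\mathcal S$). We assume $n\ge2$, since for $n=1$ the algebra $A$ is a cyclic group algebra.

For a graph $\Delta$ and a positively graded vector space $W$, put
$$M(\Delta,W)=\bigoplus_\sigma W^{\otimes\sigma},$$
where $\sigma$ runs through the finite cliques of $\Delta$, including the empty one. Tensor factors are permuted with Koszul signs. We attach to $(\mathcal C,n)$ a graph $\Delta$, a space $W$ and a group $\Gamma$ acting on $M=M(\Delta,W)$.

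**Cases $\mathcal O$, $\mathcal B$, $\mathcal S$.** Let $k\mathbb Z$, $k\geq0$, be the group of color sums $\sum_tc_t$ occurring in $\mathcal C$, and let $\mathcal C_0$ consist of the elements with color sum zero. The *level* of a point $t$ is
$$\lambda_t=\min(c_1+\dots+c_{t-1},\ c_1+\dots+c_t).$$
Let $\Theta\subseteq\mathbb Z\times\{\pm1\}$ be the group generated by all $(\lambda_t-\lambda_r,-c_rc_t)$, where $r\ne t$ lie in one block of an element of $\mathcal C_0$. Let $m\mathbb Z$, $m\ge0$, be its image in $\mathbb Z$. Call $\mathcal C$ *real* if $(0,-1)\in\Theta$, and *twisted* if it is not real and $(m,-1)\in\Theta$.

Let $X\subseteq\mathbb Z/m$ consist of the residues of $\lambda_t-\lambda_r$, where $r,t$ lie in two crossing blocks of an element of $\mathcal C_0$. The graph $\Delta$ has vertex set $\mathbb Z/m$, and distinct $h,h'$ are adjacent if $h-h'\in X$.

Call $(\mathcal C,n)$ *classical* if $0\in X$, or if $n=2$ in case $\mathcal B$, or if $n\le3$ in case $\mathcal S$. Otherwise call it *free*. The table gives $W$ and an involution $\iota$ of $W$. A triple lists the dimensions in degrees $1,2,3$, and $o_r=\big(\binom r2,\binom r2,1\big)$.

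| Case | Type | $W$ | $\iota$ |
|---|---|---|---|
| $\mathcal O$ | classical, real | $\bigwedge^{>0}\mathfrak{so}_n$ | id |
| $\mathcal O$ | classical, not real | $\bigwedge^{>0}\mathfrak{sl}_n$ | induced by $x\mapsto-x^{\mathrm t}$ if twisted, else id |
| $\mathcal O$ | free | $(n^2-1,n^2-1,1)$ | fixed space $o_n$ |
| $\mathcal B$ | classical, real | $\bigwedge^{>0}\mathfrak{so}_{n-1}$ | id |
| $\mathcal B$ | classical, not real | $\bigwedge^{>0}\mathfrak{gl}_{n-1}$ | induced by $x\mapsto-x^{\mathrm t}$ if twisted, else id |
| $\mathcal B$ | free, real | $o_{n-1}$ | id |
| $\mathcal B$ | free, not real | $((n-1)^2,(n-1)^2-1,1)$ | fixed space $o_{n-1}$ if twisted, else id |
| $\mathcal S$ | classical | $0$ | id |
| $\mathcal S$ | free | $(0,0,1)$ | id |

Let $\tau$ be the automorphism of $M$ which moves the factor at $h$ to $h+1$ and applies $\iota$ to the factor arriving at $0$. We will see that $\tau^k=\mathrm{id}$, so that $\Gamma=\mathbb Z/k$ acts through $\tau$.

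**Case $\mathcal H$.** A *labeling* of a partition is a function $i$ on its points which is constant on blocks. Let $\Gamma_\infty$ have generators $g_0,g_1,g_2,\dots$ and a relation $g_{i_1}^{c_1}\cdots g_{i_\ell}^{c_\ell}=1$ for every labeled element of $\mathcal C$. Put $\Gamma=\langle g_1,\dots,g_n\rangle$.

The Cayley graph of $\Gamma_\infty$ has an edge $(g,i)$ with label $i$ from $g$ to $gg_i$. A labeled element of $\mathcal C$, read from any vertex, gives a closed path with a partition of its steps, called a *loop*. The *walls* are the classes of the equivalence relation on edges generated by lying in one block of a loop. Two walls *cross* if they contain crossing blocks of some loop.

The *star* $s(g,c)$ at the vertex $g$ is the sequence $(s_i)_{i\ge0}$ in which $s_i$ is the wall of the step $g_i^c$ from $g$. Stars are equal if they are equal as sequences. The vertices of $\Delta$ are the stars $s=s(g,\pm)$ with $g\in\Gamma$ for which $s_1$ does not cross $s_2$. Two of them, $s$ and $s'$, are adjacent if $s_i$ crosses $s'_j$ for all $1\le i,j\le n$. Put $W=(0,0,1)$ if $n\ge4$, and $W=0$ otherwise. The group $\Gamma$ acts on $\Delta$, and hence on $M$, by translation.

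**Theorem.** *For every category $\mathcal C$ of two-colored partitions, every $n\ge2$ and every $d\ge0$, the unitary easy quantum group $G$ of $(\mathcal C,n)$ satisfies*
$$H^d(\widehat G)\cong\bigoplus_{i+j=d}H^i(\Gamma,M_j^*).$$

**Corollary.** *In case $\mathcal H$ one has $H^2(\widehat G)\cong H^2(\Gamma,\mathbb C)$. In the other cases the following hold.*

(a) *If $m=0$, the Poincaré series of $H^*(\widehat G)$ is $1+t+\sum_\sigma w(t)^{|\sigma|}$. Here $w$ is the Poincaré series of $W$, and $\sigma$ runs through the finite cliques with least element $0$.*

(b) *If $m>0$, then $\dim H^d(\widehat G)=\dim M_d^\tau+\delta_{k,0}\dim M_{d-1}^\tau$. In particular, if $a_\pm$ are the dimensions of the $\pm1$-eigenspaces of $\iota$ on $W_1$, then*
$$\dim H^2(\widehat G)=\dim W_2^\iota+\delta_{k,0}\,a_++\nu\,(a_+^2+a_-^2)+\nu'\Big(\tbinom{a_+}2+\tbinom{a_-+1}2\Big).$$
*Here $\nu$ counts the $h\in X$ with $0<h<m/2$, while $\nu'=1$ if $m$ is even and $m/2\in X$, and $\nu'=0$ otherwise.*

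In case $\mathcal H$ the theorem is a reduction to ordinary group cohomology. This cannot be avoided, since the complex cohomology of every relatively free group of rank $n$ occurs (Remark 6.2).

### 1.3 Structure of the article

- Section 2 recalls partitions and easy quantum groups.
- Section 3 provides the homological tools.
- Section 4 treats the cases $\mathcal O$, $\mathcal B$ and $\mathcal S$.
- Section 5 treats the case $\mathcal H$.
- Section 6 assembles the proof and gives examples.

### 1.4 Notation

Put $[n]=\{1,\dots,n\}$. For a matrix $v$ over a $*$-algebra, $v^+=v$ and $v^-=(v_{ij}^*)$. A matrix is *magic* if each row and each column consists of orthogonal idempotents with sum $1$. The universal $n\times n$ magic matrix generates $\mathcal O(S_n^+)$.

For an algebra $R$ with augmentation $\epsilon$, write $H_*(R)=\operatorname{Tor}^R_*(\mathbb C,\mathbb C)$, and write $\widetilde H(R)$ for the part of positive degree. As $H^d(\widehat G)=H_d(A)^*$, we work with homology. It commutes with direct limits and satisfies the Künneth formula.

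## 2 Categories of two-colored partitions and unitary easy quantum groups

### 2.1 Partitions

A category is determined by its partitions without upper points. These include $a^+a^-$ and are closed under the following operations [20, Section 1]:

- concatenation and cyclic rotation, hence insertion of one partition into another;
- *reflection*, which reverses the order and inverts the colors;
- *contraction*, which merges the blocks of two neighboring points of opposite colors and erases these points.

All blocks have two points in case $\mathcal O$, and at most two in case $\mathcal B$ [20, Lemma 2.1]. Two blocks $a\neq b$ *cross* if they contain a pattern $abab$.

**Lemma 2.1.** *Let $Y$ be an interval of points of a partition, and let $x^t_j$ ($t\in Y$, $j\in[n]$) be elements of an algebra. For each block $\beta=\{t_1<\dots<t_q\}\subseteq Y$ assume:*

- *the sum $\sum_jx_j^{t_1}\cdots x_j^{t_q}$ is a scalar $\kappa_\beta$;*
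- *$x^r_j$ commutes with $x^t_{j'}$ whenever $r\in\beta$, $t_1<t<t_q$, and the block of $t$ crosses $\beta$.*

*Then summing the ordered product $\prod_{t\in Y}x^t_{j_t}$ over the labels of the blocks contained in $Y$ deletes the factors of these blocks and multiplies the rest by $\prod_\beta\kappa_\beta$.*

*Proof.* Among the blocks contained in $Y$, take the one that begins last. Every other block with a point between its ends crosses it. So its factors can be moved together and summed. Repeat with the remaining blocks. ∎

### 2.2 Quantum groups

Let $\delta_p(i)$ be $1$ if $i\in[n]^\ell$ is a labeling of $p$, and $0$ otherwise. The $*$-algebra $A$ is generated by the entries of an $n\times n$ matrix $u$, subject to the unitarity of $u^\pm$ and to
$$\sum_j\delta_p(j)\,u^{c_1}_{i_1j_1}\cdots u^{c_\ell}_{i_\ell j_\ell}=\delta_p(i)\qquad(p\in\mathcal C,\ i\in[n]^\ell).\tag{2.1}$$
It is a CQG algebra, that is, a Hopf $*$-algebra spanned by coefficients of finite-dimensional unitary representations. Its counit is given by $\epsilon(u)=1$. We use three standard facts [9, 19, 22].

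**(F1)** The fixed vectors of $u^c=u^{c_1}\otimes\dots\otimes u^{c_\ell}$ are spanned by the vectors $\xi_p=\sum_j\delta_p(j)\mathbf e_j$, where $p\in\mathcal C$ has coloring $c$.

**(F2)** Let $Y$ be an interval of $p\in\mathcal C$. Let $b$ assign labels to the blocks which meet both $Y$ and its complement, and let $\xi_{Y,b}$ be the sum of the $\mathbf e_j$ over all labelings $j$ of $p|_Y$ extending $b$. As $b$ varies, the $\xi_{Y,b}$ span an invariant subspace of $u^{c|_Y}$. It is the range of the intertwiner obtained by rotating all other points to the upper row.

**(F3)** The Haar state of a CQG algebra is faithful. Applied entrywise to a unitary representation, it gives the projection onto the fixed vectors. In particular, a morphism of CQG algebras which preserves the Haar states is injective.

## 3 Homology of amalgamated products and graph products

### 3.1 Amalgamated and crossed products

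Call an inclusion $C\subseteq R$ of augmented algebras *good* if $R=C\oplus\overline R$ as $C$-bimodules, with $\overline R$ flat as a right $C$-module. Composites of good inclusions are good. By Chirvasitu [6, Theorem 2.1 and its proof], inclusions of CQG algebras are good, with $\overline R$ the sum of the simple subcoalgebras not contained in $C$.

The following Mayer–Vietoris argument is classical, cf. [21].

**Lemma 3.1.** *Let $C\subseteq R_1$ and $C\subseteq R_2$ be good, and let $R=R_1*_CR_2$. Then $R_1\subseteq R$ is good. If $H_*(C)\to H_*(R_2)$ is injective with graded complement $N$, then $H_*(R_1)\oplus N\to H_*(R)$ is an isomorphism.*

*Proof.* The normal form for split amalgams [3, Section 8] reads $R=C\oplus N_1\oplus N_2$. Here $N_i$ is the direct sum of the alternating products $\overline R_{i_1}\otimes_C\dots\otimes_C\overline R_{i_r}$ with $r\ge1$ and $i_r=i$. Thus $N_i$ is flat over $C$, and $R=R_1\oplus(N_2\otimes_CR_1)$. The second summand is an $R_1$-bimodule, so $R_1\subseteq R$ is good. Likewise $R_2\subseteq R$ is good.

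The sequence
$$0\to R\otimes_C\mathbb C\to(R\otimes_{R_1}\mathbb C)\oplus(R\otimes_{R_2}\mathbb C)\to\mathbb C\to0$$
is exact. Indeed, a product ending in $\overline R_1$ maps to itself in the second summand and to shorter products in the first, and symmetrically for $\overline R_2$. By flatness, $\operatorname{Tor}^R(\mathbb C,-)$ turns it into a long exact sequence $\dots\to H_d(C)\to H_d(R_1)\oplus H_d(R_2)\to H_d(R)\to\cdots$. This gives the claim. ∎

Let $R,R'$ be subalgebras of an augmented algebra. Let $v$ be an invertible $n\times n$ matrix over that algebra with $\epsilon(v)=1$ and $v\operatorname{Mat}_n(R)v^{-1}=\operatorname{Mat}_n(R')$. By Morita invariance, conjugation by $v$ induces an isomorphism $v_*\colon H_*(R)\to H_*(R')$. It is natural in morphisms of the ambient algebra, and it is the identity if $v\in GL_n(R)$.

**Lemma 3.2.** *Let $R$ be an augmented algebra with a $\mathbb Z/k$-grading. Let $v\in GL_n(R)$ have entries of degree $1$ and satisfy $\epsilon(v)=1$. Then*
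$$H_d(R)\cong\bigoplus_{i+j=d}H_i(\mathbb Z/k,H_j(R_0)),$$
*where the generator acts by $v_*$.*

*Proof.* The algebra $\operatorname{Mat}_n(R)=\bigoplus_{h\in\mathbb Z/k}\operatorname{Mat}_n(R_0)v^h$ is a crossed product. Its Hochschild–Serre spectral sequence is concentrated in the columns $i=0,1$, so it degenerates. ∎

### 3.2 Graph products

Let $K$ be a compact matrix quantum group with fundamental representation $v$. For a graph $\Delta$, let $\mathcal G_\Delta$ be generated by one copy of $\mathcal O(K)$, with matrix $v_x$, for each vertex $x$, subject to the commutation of adjacent copies. This is a CQG algebra. Applying counits retracts it onto $\mathcal G_L$ for every induced subgraph $L$. If $L$ is the set of neighbors of $x$, then
$$\mathcal G_\Delta=\mathcal G_{\Delta\setminus x}*_{\mathcal G_L}\big(\mathcal G_L\otimes\mathcal O(K)\big).\tag{3.1}$$

For a subalgebra $R\subseteq\mathcal O(K)$, the homology of $\bigotimes_xR$ is the sum of the $\widetilde H(R)^{\otimes\sigma}$ over all finite vertex sets $\sigma$. Say that a subalgebra $S\subseteq\mathcal G_\Delta$ has *clique homology over $R$* if the quotient map $\mathcal G_\Delta\to\bigotimes_x\mathcal O(K)$ sends $S$ into $\bigotimes_xR$ and identifies $H_*(S)$ with the summand $M(\Delta,\widetilde H(R))$.

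**Lemma 3.3.** *$\mathcal G_\Delta$ has clique homology over $\mathcal O(K)$.*

*Proof.* By taking direct limits we may assume $\Delta$ finite. By (3.1) and Lemma 3.1,
$$H_*(\mathcal G_\Delta)=H_*(\mathcal G_{\Delta\setminus x})\oplus\big(H_*(\mathcal G_L)\otimes\widetilde H(\mathcal O(K))\big).$$
By induction, the two summands account for the cliques without and with $x$. ∎

### 3.3 Subalgebras defined by partial orders

Let $K$ be $O_n$, $U_n$ or $O_n^+$, and let $R\subseteq\mathcal O(K)$ be generated by the $v_{ij}v_{i'j'}^*$. It also contains the $v_{ij}^*v_{i'j'}$. Regard a finite poset $P$ as a graph by joining incomparable elements, and let $R_x\subseteq\mathcal G_P$ be the copy of $R$ at $x$.

A *walk* in $P$ is a sequence of down-sets in which each step adds or removes one element $x$. Its *matrix* is the tensor product of the corresponding $v_x^+$ or $v_x^-$, respectively. Let $S(P,I)\subseteq\mathcal G_P$ be the CQG algebra spanned by the entries of the matrices of all closed walks at the down-set $I$.

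**Lemma 3.4.**

(a) *Let $x\in P$ be maximal, let $I=P\setminus\{x\}$, and let $L$ consist of the elements incomparable with $x$. With $C=S(L,L)$ one has $S(P,I)=S(I,I)*_C(C\otimes R_x)$.*

(b) *$S(P,P)$ is generated by the entries of any one walk which descends monotonically to $\varnothing$ and retraces its steps.*

(c) *$S(P,J)$ has clique homology over $R$ for every down-set $J$.*

*Proof.* (a) Adding $I\setminus L$ turns down-sets of $L$ into down-sets of $I$, so $C\subseteq S(I,I)$.

In a closed walk at $I$, consider a step adding $x$ and the next step $J\cup\{x\}\to J$ removing it. Only elements of $L$ move in between. So in any entry of the matrix, the first of these two factors can be moved up to the second, giving an element $y\in R_x$. Let $w$ run through one row of the matrix of a monotone walk from $J$ to $I$. Since $I\setminus J\subseteq L$, we have $y=\sum wyw^*$. Substituting this shows that $S(I,I)$ and $R_x$ generate $S(P,I)$.

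The retraction onto $\mathcal G_L$ maps $S(I,I)$ and $C\otimes R_x$ into $C$, so both intersect $\mathcal G_L$ in $C$. Hence their coalgebra complements of $C$ lie in the coalgebra complements of $\mathcal G_L$ in the two factors of (3.1). The map from the amalgam in (a) to $\mathcal G_P$ therefore sends alternating products to alternating products. In either amalgam these span a subcoalgebra not containing $1$, on which the Haar state vanishes. By (F3) the map is injective.

(b) Let $U_J$ be the span of the entries of a monotone walk from $J$ to $P$. It is independent of the walk, since two such walks differ by exchanges of incomparable neighbors. Inserting $1\in U_JU_J^*$ at every stop $J$ of a closed walk shows that the spaces $U_J^*U_J$ generate $S(P,P)$. By unitarity they all lie in $U_\varnothing^*U_\varnothing$.

(c) Use induction on $|P|$. For $J=I$ as in (a), argue as in Lemma 3.3. If $J$ and $J\sqcup\{y\}$ are down-sets, then $(v_y)_*$ identifies $H_*(S(P,J\cup\{y\}))$ with $H_*(S(P,J))$. On $H_*(\bigotimes R)$ it acts by a graded automorphism of the factor $y$, and so it preserves $M(P,\widetilde H(R))$. Thus the claim passes to all down-sets. ∎

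## 4 Cohomology in the cases $\mathcal O$, $\mathcal B$ and $\mathcal S$

### 4.1 A graph product model

Giving $u_{ij}$ degree $1$ grades $A$ by $\mathbb Z/k$, and it grades the algebra $A'$ of the category $\mathcal C_0$ by $\mathbb Z$. The map $A'_0\to A_0$ is surjective, because (2.1) expresses $1$ by monomials of any prescribed color sum in $k\mathbb Z$. It is injective by (F1) and (F3). We identify the two algebras.

Define $\mathcal O(K)$ by a matrix $v$ with $v^\pm$ unitary and the following further relations:

- $v^+=v^-$ if $\mathcal C$ is real, and also if $0\notin X$ in case $\mathcal O$;
- commutativity if $0\in X$;
- row sums $1$ in case $\mathcal B$;
- $v$ is magic in case $\mathcal S$, where $\mathcal C$ is always real.

Let $\mathcal G$ be generated by copies $v_h$ of $v$, $h\in\mathbb Z$, such that $v_{h+l}=v_h^\eta$ for $(l,\eta)\in\Theta$, and such that the copies of $\mathcal O(K)$ at $h$ and $h'$ commute if $h-h'\in X$. Then $\mathcal G=\mathcal G_\Delta$, where for $m>0$ we take $v_0,\dots,v_{m-1}$ as the vertex matrices. Form $\mathcal G\rtimes\mathbb Z$ with a group-like unitary $z$ satisfying $zv_hz^{-1}=v_{h+1}$.

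**Lemma 4.1.** *There is a morphism of CQG algebras $\pi\colon A'\to\mathcal G\rtimes\mathbb Z$ with $u\mapsto v_0z$.*

*Proof.* The matrices $(v_0z)^\pm$ are unitary representations. For $p\in\mathcal C_0$, the matrix $u^c$ is sent to $\bigotimes_tv_{\lambda_t}^{c_t}$. Apply Lemma 2.1 to all of $p$, with $x^t_j=(v_{\lambda_t}^{c_t})_{i_tj}$. Crossing blocks commute by the definition of $X$. For a block $\beta$, the sum $\kappa_\beta$ is $1$ if $i$ is constant on $\beta$, and $0$ otherwise. For pairs this follows from the definition of $\Theta$ and unitarity, for singletons from the row sums, and for larger blocks because $v$ is magic. This proves (2.1). ∎

### 4.2 The cases $\mathcal B$ and $\mathcal S$

**Lemma 4.2.** *In the cases $\mathcal B$ and $\mathcal S$, the map $\pi$ is an isomorphism. Hence $A_0\cong\mathcal G$ has clique homology over $\mathcal O(K)$.*

*Proof.* The relations of $a^+b^-$ and $a^-b^+$ show that $z=\sum_ju_{ij}\in A'$ is unitary and independent of $i$. Define $v_h=z^huz^{-h-1}$ over $A'$. The $v_h^\pm$ are unitary with row sums $1$, and hence with column sums $1$. For $p\in\mathcal C_0$, the vector $\xi_p$ is fixed by $\bigotimes_tv_{\lambda_t}^{c_t}$. Summing over some of the indices $i_t$ shows that the same holds for the restriction of $p$ to any set of points, with the original levels.

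Restricting to two points $r,t$ of a block gives $v_{\lambda_t}=v_{\lambda_r}^{-c_rc_t}$. Restricting to a pattern $abab$ then gives
$$\sum_{j,l}x_{ij}\,y_{ql}\,x_{i'j}^*\,y_{q'l}^*=\delta_{ii'}\delta_{qq'}$$
for the matrices $x,y$ at its first two points. So the unitary matrices $(x_{ij}y_{ql})$ and $(y_{ql}x_{ij})$ coincide. The entries of $x$ thus commute with those of $y$, and hence with those of $y^{-1}$. In case $\mathcal S$, restricting to three points of $a^+a^-a^+a^-$ shows that $v_0$ is magic.

Conjugating by powers of $z$ gives all relations of $\mathcal G\rtimes\mathbb Z$, and hence an inverse of $\pi$. The last claim is Lemma 3.3. ∎

### 4.3 The case $\mathcal O$

In $\mathcal C_0$, reflection preserves levels and rotation shifts them all equally. We use two further operations.

*Straightening.* Contractions make any interval monochrome. Points outside it keep their levels, and blocks outside it survive.

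*Moving a point $t$ of $p$ by $(l,\eta)\in\Theta$.* Suppose first that $(l,\eta)$ is the generator given by the points $r',t'$ of a block of $p'\in\mathcal C_0$. Reflect and rotate $p'$ so that $r'$ comes first and has color $-c_t$. Insert $p'$ after $t$, and contract $t$ with $r'$. In its block, $t$ is now replaced by a point of level $\lambda_t+l$ and color $\eta c_t$. The order, levels and colors of the other points of $p$ are unchanged. The generating set of $\Theta$ is symmetric, so iteration realizes all of $\Theta$.

Take two crossing blocks, move their four points, and reflect and rotate if necessary. For every integer $l$ with residue in $X$, this produces an element of $\mathcal C_0$ of the form
$$a^+\cdots b^+\cdots a^-\cdots b^-\cdots,\quad\text{with both $a$'s at level $0$ and both $b$'s at level $l$.}\tag{4.1}$$

If $\mathcal C$ is real, moving the second point of $a^+a^-$ by $(0,-1)$ and straightening gives $a^+b^-a^+b^-\in\mathcal C$, so $0\in X$. Thus $K$ is $O_n$ if $\mathcal C$ is real, $O_n^+$ if $0\notin X$, and $U_n$ otherwise. Let $R$ be as in Section 3.3, and let $R'\subseteq A_0$ be generated by the $u_{ij}u_{i'j'}^*$.

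**Lemma 4.3.** *$\pi$ maps $R'$ isomorphically onto the copy of $R$ at the vertex $0$.*

*Proof.* By (F3) it suffices to show that the fixed vectors of $(v^+\otimes v^-)^{\otimes r}$ are fixed by $(u^+\otimes u^-)^{\otimes r}$. They are spanned by the non-crossing pairings for $O_n^+$, by all pairings for $O_n$, and by the pairings joining opposite colors for $U_n$.

Non-crossing pairings of an alternating word always lie in $\mathcal C$. If $K=O_n$, the rotations of $a^+b^-a^+b^-$ exchange neighboring points of an alternating word, and so produce all pairings. If $K=U_n$, straightening (4.1) for $l=0$ gives $a^+c^-b^+a^-c^+b^-$. Its rotations exchange points at distance two, and so produce all pairings joining opposite colors. ∎

Let $P$ be a finite interval of integers, with $|P|\le m$ if $m>0$. Put $r=|P|$. Number the levels of the color word $+^r-^r+^r-^r$ increasingly by $P$, and number the four points of each level from left to right. For $I\subseteq P$, the *bracket* $\beta_I$ pairs these four points as $\{1,4\},\{2,3\}$ at the levels in $I$, and as $\{1,2\},\{3,4\}$ at the other levels.

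**Lemma 4.4.** *Write $h\prec h'$ if $h<h'$ and $h'-h\notin X$. This is a strict partial order on $P$, and $\beta_I\in\mathcal C$ for each of its down-sets $I$.*

*Proof.* Let $\mathcal F=\{I:\beta_I\in\mathcal C\}$. For $h<h'$, blocks of $\beta_I$ at these two levels cross exactly if $h\notin I$ and $h'\in I$. In particular $\mathcal F$ contains the initial segments. Composing $\beta_I$ and $\beta_J$ as endomorphisms of $+^r-^r$ gives $\beta_{I\cap J}$. Composing them as endomorphisms of $-^r+^r$ gives $\beta_{I\cup J}$.

It therefore suffices to show that the least member of $\mathcal F$ containing $h'$ is $\{h:h\preceq h'\}$. By the observations above, it contains this set and contains no $h>h'$.

Let $h<h'$ with $h'-h\in X$. In (4.1) with $l=h'-h$, straighten the two gaps between $a^+$ and $a^-$. The interval from $a^+$ to $a^-$ then has colors $+^{l+1}-^{l+1}$. Blocks inside it join points of equal level, since $l<m$ or $m=0$. Regard this interval as the lower row of a morphism $q$. Then $qq^*$ is a bracket $\beta_I$ for $\{h,\dots,h'\}$ with $h\notin I$ and $h'\in I$.

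Tensoring with identities on both sides of $+^r-^r$ adds a bottom level belonging to $I$. Doing so on both sides of $-^r+^r$ adds a top level not belonging to $I$. So $I$ extends to a member of $\mathcal F$ containing $h'$ but not $h$. ∎

The incomparability graph of $P$ is the subgraph of $\Delta$ induced on $P$. For $\min P\le j\le\max P+1$, let $A(P,j)\subseteq A_0$ be spanned by the entries of all $u^c$ such that $c$ has color sum zero and all levels in $P-j$.

**Lemma 4.5.** *The map $\pi_j=z^j\pi(\cdot)z^{-j}$ is an isomorphism from $A(P,j)$ onto $S(P,\{h\in P:h<j\})$.*

*Proof.* Use induction on $|P|$, both sides being $\mathbb C$ for $P=\varnothing$. On matrix algebras, conjugation by $u$ and by $v_j$ shows that the statements for $j+1$ and $j$ are equivalent. So take $j=x=\max P$, with $I$ and $L$ as in Lemma 3.4(a).

The algebra $A(P,x)$ is generated by $A(I,x)\cong S(I,I)$ and $R'\cong R_x$. By Lemma 3.4(a), an inverse of $\pi_x$ exists once $R'$ is known to commute with the preimage of $S(L,L)$ in $A(I,x)$.

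Apply (F2) to the middle half of the bracket $\beta_{I\setminus L}$ for the interval $I$. This gives a subrepresentation $w$ of $(u^-)^{\otimes|I|}\otimes(u^+)^{\otimes|I|}$, in which the two points of each level in $I\setminus L$ are paired. Since $I\setminus L$ is a down-set, the factors of these levels in $\pi_x(w)$ can be moved to the middle, where they cancel. Thus $\pi_x(w)$ is the matrix of a walk in $L$ as in Lemma 3.4(b). Hence the entries of $w$ generate the preimage in question.

By the bracket $\beta_{P\setminus L}$ for $P$, the vectors $\sum_i\mathbf e_i\otimes\xi\otimes\mathbf e_i$ form an invariant subspace of $u^-\otimes w\otimes u^+$. So for each entry $y$ of $w$ there is $y'$ with
$$\sum_ju_{ij}^*\,y\,u_{i'j}=\delta_{ii'}\,y'.$$
Unitarity of $u^-$ gives $yu_{ij}=u_{ij}y'$ and $y'u_{ij}^*=u_{ij}^*y$. Hence $y$ commutes with $R'$. ∎

**Lemma 4.6.** *In case $\mathcal O$, the map $\pi$ is injective on $A_0$, and $\pi(A_0)$ has clique homology over $R$.*

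*Proof.* If $m=0$, then $A_0$ is the directed union of the $A(P,0)$, and Lemmas 4.5 and 3.4(c) apply. For $m>0$ it suffices to show $A_0=A(\{0,\dots,m-1\},0)$.

Let $U_h$ be the span of the entries of $(u^+)^{\otimes h}$ for $h\ge0$, and put $U_{-h}=U_h^*$. As in Lemma 3.4(b), the spaces $U_hU_{-h}$, $h\in\mathbb Z$, generate $A_0$.

Move the second point of $a^+a^-$ to level $m$ and straighten the two gaps. The result has colors $+^{m+1}-^{m+1}$, and its first point is paired with a point of level $m$. Blocks join levels that are congruent modulo $m$, so the points $2,\dots,m+2$ contain no block. The partition therefore rotates to an invertible intertwiner between $(u^+)^{\otimes m}\otimes u^-$ and $u^-\otimes(u^+)^{\otimes m}$.

Hence the spaces $U_{\pm m}$ commute with all $U_h$. For $h\ge0$ this gives $U_{h+m}U_{-h-m}=(U_hU_{-h})(U_mU_{-m})$. For $h<0$ and $rm\ge-h$ it gives $U_hU_{-h}\subseteq U_{rm}U_hU_{-h}U_{-rm}$. The last word has only non-negative levels, so its entries lie in the algebra generated by the $U_lU_{-l}$ with $l\geq0$. Thus the $U_hU_{-h}$ with $0\le h\le m$ generate $A_0$. ∎

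### 4.4 The homology and its dimensions

Put $R=\mathcal O(K)$ in the cases $\mathcal B$ and $\mathcal S$, and keep $R$ as above in case $\mathcal O$. For the moment define $W=\widetilde H(R)$. Define $\iota$ as $v_*$, composed in the twisted case with the map induced by $v\mapsto v^-$.

**Proposition 4.7.** *With these definitions, $\tau^k=\mathrm{id}$ and $H_d(A)\cong\bigoplus_{i+j=d}H_i(\mathbb Z/k,M_j)$.*

*Proof.* Lemmas 4.2 and 4.6 identify $H_*(A_0)$ with $M\subseteq H_*(\bigotimes R)$. By naturality, $u_*$ becomes $(v_0)_*z_*=\tau$. Since $u^k\in GL_n(A_0)$ in $A$, we have $\tau^k=\mathrm{id}$. Now apply Lemma 3.2. ∎

**Lemma 4.8.** *$W$ and $\iota$ are as in the table of Section 1.2.*

*Proof.* We use the following published dimensions.

- $\widetilde H(\mathcal O(O_r^+))=o_r$ for $r\ge2$ [7, Section 3].
- $\widetilde H(\mathcal O(U_r^+))=(r^2,r^2-1,1)$ for $r\ge2$ [2, Theorem 6.1].
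- $\widetilde H(\mathcal O(S_r^+))=(0,0,1)$ for $r\ge4$ [4, Theorem 1.1]. For $r\le3$ one has $S_r^+=S_r$.

In case $\mathcal S$, the quantum group $K$ is $S_n$ or $S_n^+$. In case $\mathcal B$, a real orthogonal change of basis splits off the vector $(1,\dots,1)$ and identifies $K$ with $O_{n-1}$, $U_{n-1}$, $O_{n-1}^+$ or $U_{n-1}^+$. In both cases $v_*=\mathrm{id}$, because $v\in GL_n(R)$.

In the classical rows, $R$ is the coordinate ring of a complex algebraic group. So $H_*(R)$ is the exterior algebra of the cotangent space at the identity, on which $v\mapsto v^-$ induces $x\mapsto-x^{\mathrm t}$. In case $\mathcal O$ the group is the complexification of $K$ modulo scalars. There $H_*(R)\to H_*(\mathcal O(K))$ is injective, so $v_*=\mathrm{id}$ by naturality.

Consider the free row of case $\mathcal O$. The smallest category has $G=U_n^+$, $k=m=0$ and $X=\varnothing$. Proposition 4.7 gives $H_*(\mathcal O(U_n^+))\cong H_*(\mathbb Z,\mathbb C)\oplus W$, which determines $W$. By Lemma 3.2 for the parity grading of $\mathcal O(O_n^+)$, the map $v_*$ is an involution of $W$ with fixed space $o_n$.

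In the free twisted case $\mathcal B$, the fixed space of $\iota$ is $\widetilde H(\mathcal O(U_{n-1}^+)\rtimes\mathbb Z/2)$, where the generator $z$ satisfies $zvz=v^-$. The generators $vz$ and $z$ present this algebra as $\mathcal O(O_{n-1}^+)*\mathbb C[\mathbb Z/2]$, cf. [2]. Lemma 3.1 gives $o_{n-1}$. ∎

## 5 Cohomology in the case $\mathcal H$

### 5.1 Walls and stars

Every self-map of the set of labels induces an endomorphism of $\Gamma_\infty$. In particular, a retraction of the labels onto $[n]$ induces a retraction $\Gamma_\infty\to\Gamma$ which maps loops to loops. So $\Gamma$ is presented by the relations with labels in $[n]$.

All edges of a wall have the same label. Walls with label $0$ are called *blank*. The step $g_i^c$ from $g$ *enters* its wall from the star $s(g,c)$ and *exits* to the star $s(gg_i^c,-c)$.

**Lemma 5.1.** *Every closed path underlies a loop.*

*Proof.* The set of words given by labeled elements of $\mathcal C$ is closed under inversion and under inserting one word into another. It contains the empty word and all $g_i^{c}g_i^{-c}$. By contraction it is closed under free reduction. So it contains every word that is trivial in $\Gamma_\infty$. ∎

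**Lemma 5.2.** *Let $o$ be a vertex and $f$ a map from walls to labels. There is an endomorphism $f_*$ of the oriented Cayley graph which fixes $o$ and sends the edges of each wall $e$ to edges with label $f(e)$. It maps walls into walls, and $s(g,c)\mapsto s(f_*g,c)$ is well defined.*

*Proof.* Relabel the paths starting at $o$ according to $f$. Loops become loops with the same partition. By Lemma 5.1, $f_*$ is well defined, and it maps walls into walls.

Suppose $s(g,c)=s(g',c')=s$, and let $a$ be a label. Choose paths from $o$ to $g$ and $g'$, and a label $i$ occurring on neither. Redefining $f(s_i)=a$ changes neither $f_*g$ nor $f_*g'$. It shows that $s(f_*g,c)$ and $s(f_*g',c')$ have the same wall with label $a$. ∎

Let $\mathcal T$ be the bipartite graph in which each star is joined to its walls.

**Lemma 5.3.**

(a) *$\mathcal T$ is a forest.*

(b) *All paths from a vertex $g$ which meet a wall $e$ enter it for the first time from the same star $\rho(g,e)$, called the* gate.

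(c) *Let $e\ne e'$ be walls of a star $s$. If some path from $g$ meets $e'$ but not $e$, then $\rho(g,e)=s$. In particular, for every $g$, at least one of $e,e'$ has gate $s$.*

*Proof.* Let $\gamma$ be a path, and let $s,s'$ be stars at its first and last vertex. We first prove:

$(*)$ If $s$ and $s'$ are joined by a walk in $\mathcal T$ none of whose walls is met by $\gamma$, then $s=s'$.

Fix a label $a$. Let $f$ give the label $a$ to the walls of the walk and keep all other labels, and let $o$ be the first vertex of $\gamma$. Then $f_*$ fixes $\gamma$, and hence $s$ and $s'$. All stars on the image of the walk share their wall with label $a$. So $s_a=s'_a$ for every $a$, proving $(*)$.

For (b), truncate two paths just before they first meet $e$, join them at $g$, and apply $(*)$.

Now suppose $s,s'$ lie in one component $T$ of $\mathcal T$. Cut $\gamma$ at its steps in walls of $T$, and apply $(*)$ to the pieces. The first of these steps enters from $s$, each further one enters from the star to which its predecessor exits, and the last exits to $s'$. So $\gamma$ *traces* a walk from $s$ to $s'$ in $T$, whose walls are the walls of $T$ met by $\gamma$.

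For (a), suppose $Z$ is a maximal $2$-connected subgraph of $\mathcal T$ containing a cycle. Choose $\gamma$ as short as possible such that $s,s'$ are distinct stars of $Z$. By minimality, no interior star of the traced walk lies in $Z$. A walk leaving $Z$ can return only through the vertex where it left. So the traced walk contains at most one wall of $Z$. By $2$-connectedness, $s$ and $s'$ are joined in $Z$ without that wall. This contradicts $(*)$.

For (c), there is a path avoiding $e$ which starts at a vertex with star $\rho(g,e)$, passes through $g$, and ends with a step in $e'$. It traces a walk from $\rho(g,e)$ through $e'$ which avoids $e$. Thus $\rho(g,e)$ and $s$ are neighbors of $e$ that are connected in $\mathcal T\setminus\{e\}$. They are equal by (a). ∎

**Lemma 5.4.** *Let $g$ be an endpoint of an edge in the wall $e$, and let $e'\ne e$ be a non-blank wall crossing $e$.*

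(a) *Some path from $g$ meets $e'$, and meets only $e$, walls crossing $e$, and blank walls.*

(b) *Every wall of $\rho(g,e')$ crosses $e$.*

*Consequently, if two distinct non-blank walls of a star cross, then any two do.*

*Proof.* Consider a loop with a distinguished block $\beta$ lying in $e$. The steps of $\beta$ cut the loop into arcs, and every other block either crosses $\beta$ or lies in one arc. Give the label $0$ to all blocks inside one arc. The whole word remains trivial, so the arc keeps its endpoints. The rest of the loop can therefore be kept in place, and all other blocks keep their walls. After doing this for each arc, the loop meets only walls allowed in (a).

By the definitions of walls and crossings, there is a chain of such loops with the following properties. The first distinguished block contains the given edge at $g$, consecutive distinguished blocks share an edge, and the last one is crossed by a block lying in $e'$. Following these loops from one shared edge to the next, and finally to $e'$, proves (a).

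Consider the first step of this path in $e'$. It belongs to a block $\beta'$ crossing the distinguished block $\beta$ of one of the loops. The segment leading to it from an edge of $\beta$ contains no step of $\beta'$. Give $\beta'$ any label $a$, keeping that edge and that segment in place. Then $\beta$ still lies in $e$, while $\beta'$ lies in the wall of $\rho(g,e')$ with label $a$. This proves (b).

For the last claim, apply (b) twice, with $g$ a vertex of the star. ∎

### 5.2 The algebra as a crossed product

Call the stars $s(g,\pm)$ with $g\in\Gamma$, and their walls $s_1,\dots,s_n$, *inner*. Let $B$ be generated by self-adjoint elements $E^e_j$, for inner walls $e$ and $j\in[n]$, subject to the following relations:

- $E^e_1,\dots,E^e_n$ are orthogonal idempotents with sum $1$;
- $(E^{s_i}_j)_{i,j\in[n]}$ is magic for every inner star $s$;
- $E^e_j$ and $E^{e'}_{j'}$ commute if $e$ crosses $e'$.

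Put $\epsilon(E^e_j)=1$ if $j$ is the label of $e$, and $0$ otherwise. The group $\Gamma$ acts on $B$ by translating walls.

**Proposition 5.5.** *The assignment $u_{ij}\mapsto E_j^{s(1,+)_i}g_i$ defines an isomorphism of augmented algebras $A\cong B\rtimes\Gamma$.*

*Proof. Step 1. The map is well defined.* The images of $u^\pm$ are unitary, because the stars $s(1,\pm)$ give magic matrices. Let $p\in\mathcal C$ and $i\in[n]^\ell$. Let $e_1,\dots,e_\ell$ be the walls met by the path $g_{i_1}^{c_1}\cdots g_{i_\ell}^{c_\ell}$ from $1$. The left side of (2.1) is sent to
$$\sum_j\delta_p(j)\,E^{e_1}_{j_1}\cdots E^{e_\ell}_{j_\ell}\;g_{i_1}^{c_1}\cdots g_{i_\ell}^{c_\ell}.$$
If $i$ is a labeling, the path is a loop, and this equals $1$ by Lemma 2.1.

Otherwise let $t$ be minimal such that $i|_{[t]}$ is not constant on blocks, and let $r$ be the preceding point in the block of $t$. The first $t-1$ steps extend to a loop with partition $p$. Hence $e_r$ and $e_t$ are different walls of one inner star. Apply Lemma 2.1 to the interval strictly between $r$ and $t$. The remaining factors in that interval belong to blocks crossing the block of $r$, so they commute with $E^{e_r}_j$. As $E^{e_r}_jE^{e_t}_j=0$, the sum vanishes.

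*Step 2. Idempotents in $A$.* The rotations of $a^+a^-a^+a^-$ show that $u_{ij}u_{i'j'}^*=u_{ij}^*u_{i'j'}=0$ if exactly one of $i=i'$ and $j=j'$ holds. Together with unitarity, this implies that $\gamma_i=\sum_ju_{ij}$ is unitary, and that the matrices with entries $u_{ij}\gamma_i^{-1}=u_{ij}u_{ij}^*$ and $\gamma_i^{-1}u_{ij}=u_{ij}^*u_{ij}$ are magic.

Fix $p\in\mathcal C$ with a labeling $i\in[n]^\ell$. Put $w_t=\gamma_{i_1}^{c_1}\cdots\gamma_{i_t}^{c_t}$ and $F^t_j=w_{t-1}u^{c_t}_{i_tj}w_t^{-1}$. For each $t$, the $F^t_j$ are orthogonal idempotents with sum $1$.

*Claim.* Let $r<t$ be consecutive points of a block, and let $Y$ be the interval strictly between them. Then $F^r_j=F^t_j$. Moreover, this element commutes with $F^q_{j'}$ for every $q\in Y$ whose block is not contained in $Y$.

We use induction on $t-r$. Inserting a rotation of $a^+a^-a^+a^-$ after $t$ and contracting replaces $t$ by three points of the same block. Hence, by (F2), the vectors $\mathbf e_j\otimes\xi_{Y,b}\otimes\mathbf e_j$ span an invariant subspace. So do all the vectors $\mathbf e_j\otimes\xi_{Y,b}\otimes\mathbf e_{j'}$. Taking the orthogonal complement, so do those with $j\ne j'$.

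Since $i_r=i_t$, the vectors of this last subspace vanish at the coordinate $(i_r,\dots,i_t)$. This means
$$F^r_j\,\Phi_b\,F^t_{j'}=0\quad(j\ne j'),\qquad\text{where }\ \Phi_b=\sum\prod_{q\in Y}F^q_{j_q}$$
is summed over the labelings of $p|_Y$ extending $b$. Hence $F^r_j\Phi_b=\Phi_bF^t_j$.

By the induction hypothesis, Lemma 2.1 removes from $\Phi_b$ the blocks contained in $Y$, and the factors of each remaining block can be merged. So $\Phi_b$ is a product with one idempotent for each remaining block. Summing over all $b$ gives $F^r_j=F^t_j$. Summing over all but one of the values of $b$ gives the commutation. This proves the claim.

*Step 3. The inverse.* By the claim, $F^t_j$ depends only on $j$ and the block of $t$, and the idempotents of crossing blocks commute. Lemma 2.1 and (2.1) now give $w_\ell=1$. So $g_i\mapsto\gamma_i$ defines a homomorphism $g\mapsto\gamma_g$ on $\Gamma$.

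Attach the idempotents $\gamma_gu_{ij}u_{ij}^*\gamma_g^{-1}$ to the edge $(g,i)$, for $g\in\Gamma$ and $i\in[n]$. Extend this to all edges through the retraction $\Gamma_\infty\to\Gamma$. By the claim, the assignment is constant on walls, and crossing walls receive commuting idempotents. Inner stars receive conjugates of the two magic matrices of Step 2. This defines a morphism $B\rtimes\Gamma\to A$, and the two morphisms are mutually inverse on generators. ∎

### 5.3 The homology of $B$

A finite set $V$ of inner walls is *convex at* a vertex $g\in\Gamma_\infty$ if

- **(C1)** every wall of $V$ is met by a path from $g$ whose walls are blank or in $V$;
- **(C2)** if a star $s$ has two walls in $V$, then $s_1,\dots,s_n\in V$.

Let $B_V$ be presented by those generators and relations of $B$ which involve only walls in $V$.

Let $V_r$ consist of the inner walls of the stars at the elements of $\Gamma$ of word length at most $r$. It satisfies (C1) at $1$. By Lemma 5.3(c), a star with two walls in $V_r$ is the gate from $1$ of one of them, and so it is one of those stars. Thus $V_r$ is convex, every star with two inner walls is inner, and $B=\varinjlim B_{V_r}$.

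Let $\Delta_V\subseteq\Delta$ be induced on the stars $s$ with $s_1,\dots,s_n\in V$. Each clique $\sigma$ of $\Delta_V$ gives a morphism $\mathcal O(S_n^+)^{\otimes\sigma}\to B_V$. Since $\widetilde H(\mathcal O(S_n^+))=W$ by [4], we obtain a natural map $M(\Delta_V,W)\to H_*(B_V)$.

**Proposition 5.6.** *If $U\subseteq V$ are convex at a common vertex, then $B_U\to B_V$ is a good inclusion and $M(\Delta_V,W)\to H_*(B_V)$ is an isomorphism. Hence $H_*(B)\cong M$ as $\Gamma$-modules.*

*Proof.* Use induction on $|V|$. Suppose $U\subsetneq V$ are convex at $g$. We construct a set $U'$, convex at $g$, with $U\subsetneq U'\subseteq V$, such that $B_U\subseteq B_{U'}$ is good and the claim on homology holds for $U'$. Iterating this, and taking $U=\varnothing$ for the second claim, proves the proposition.

*Step 1. A new wall.* Follow a path as in (C1) until it first meets a wall $e\in V\setminus U$. Replace $g$ by the vertex just before that step. This does not affect the convexity of sets containing $U$. Now the star $s=\rho(g,e)$ is a star at $g$, and it is the gate of all its walls. By Lemma 5.3(c):

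$(\dagger)$ A non-blank wall of $s$ outside $U$ shares no star other than $s$ with a wall of $U$.

Let $L$ be the set of walls in $U$ crossing $e$. We show that $L$ is convex at $g$. Condition (C2) follows from (C2) for $U$ and Lemmas 5.3(c) and 5.4(b). For (C1), let $f$ keep the labels of the walls in $U$ and give all other walls the label $0$, and take $o=g$. By (C1) for $U$, the map $f_*$ sends every wall of $U$ into itself. So it turns the paths of Lemma 5.4(a) into paths as required.

*Step 2. Suppose $s$ has no wall in $U$.* Put $U'=U\cup\{e\}$. By $(\dagger)$, this set is convex and $\Delta_{U'}=\Delta_U$. Comparing presentations gives
$$B_{U'}=B_U*_{B_L}(B_L\otimes\mathbb C^n).$$
The inclusion $B_L\subseteq B_U$ is good by induction, and $\widetilde H(\mathbb C^n)=0$. By Lemma 3.1, $B_U\subseteq B_{U'}$ is good and induces an isomorphism in homology.

*Step 3. Suppose $s$ has a wall $e_0\in U$.* By (C2), $e_0$ is unique and $s_1,\dots,s_n\in V$. Put $U'=U\cup\{s_1,\dots,s_n\}$. By $(\dagger)$ and Lemma 5.3(a), $s$ is the only star containing a wall of $U'\setminus U$ and a second wall of $U'$. So $U'$ is convex.

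Suppose $e'\in U$ crosses some $s_i\in U'\setminus U$. An endpoint $g'$ of an edge in $e'$ can be reached from $g$ without meeting $s_i$. So $\rho(g',s_i)=s$, and $e'$ crosses every wall of $s$ by Lemma 5.4(b). Thus each new wall crosses, within $U$, exactly the walls of $L$, and all of these cross $e_0$.

The set $L'=L\cup\{e_0\}$ satisfies (C1). Suppose a star $s'$ contains $e_0$ and another wall $e'\in L$. Then $s'\neq s=\rho(g,e_0)$, so $s'=\rho(g,e')$. By Lemma 5.4(b), all walls of $s'$ cross $e$, and so $e_0\in L$. Hence either $L'=L$, or no such star exists. In both events $L'$ is convex. Comparing presentations gives
$$B_{U'}=B_U*_{B_{L'}}D,\qquad D=B_{L\cup\{s_1,\dots,s_n\}}.$$
By the last claim of Lemma 5.4 there are two possibilities.

If $s\notin\Delta$, then $s_1,\dots,s_n$ cross pairwise. So $L'=L$, and the $E^{e_0}_j$ span a central copy of $\mathbb C^n$ in $B_L$. Therefore
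$$D=B_L\otimes_{\mathbb C^n}\mathcal O(S_n)\cong B_L\otimes\mathbb C^{(n-1)!}.$$
We conclude as in Step 2.

If $s\in\Delta$, then no two of $s_1,\dots,s_n$ cross, and so $e_0\notin L$. Therefore $B_{L'}=B_L\otimes\mathbb C^n$ and $D=B_L\otimes\mathcal O(S_n^+)$. The inclusion $B_{L'}\subseteq D$ is good, because $\mathbb C^n$ is separable. By Lemma 3.1, $B_U\subseteq B_{U'}$ is good and
$$H_*(B_{U'})=H_*(B_U)\oplus\big(H_*(B_L)\otimes W\big).$$
The graph $\Delta_{U'}$ arises from $\Delta_U$ by adding the vertex $s$, whose neighbors form $\Delta_L$. By induction, the right side is $M(\Delta_{U'},W)$.

Finally, pass to the limit over the $V_r$. The resulting isomorphism $M\to H_*(B)$ is equivariant, because $\Gamma$ permutes the morphisms $\mathcal O(S_n^+)^{\otimes\sigma}\to B$. ∎

### 5.4 The homology of $A$

**Proposition 5.7.** *In case $\mathcal H$, one has $H_d(A)\cong\bigoplus_{i+j=d}H_i(\Gamma,M_j)$.*

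*Proof.* Write the normalized bar complex of $B$ as $\mathbb C\oplus Q$, where $Q_d=(\ker\epsilon)^{\otimes d}$ for $d\ge1$. The bar resolution of $B$, tensored with a free resolution over $\mathbb C\Gamma$, is a free resolution of $\mathbb C$ over $B\rtimes\Gamma$. So by Proposition 5.5, $H_*(A)$ is the hyperhomology of $\Gamma$ with coefficients in $\mathbb C\oplus Q$. It suffices to show that $Q$ is isomorphic to its homology in the derived category of $\mathbb C\Gamma$-modules.

By Proposition 5.6, the homology of $Q$ lies in the degrees $3r$, $r\ge1$. Truncation gives a morphism $\phi\colon Q\to M_3[3]$ in the derived category which is the identity on $H_3$. Consider the composite
$$Q\longrightarrow Q^{\otimes r}\xrightarrow{\ \phi^{\otimes r}\ }M_3^{\otimes r}[3r]\longrightarrow M_{3r}[3r].$$
The first arrow is deconcatenation into $r$ non-empty words. The last arrow multiplies, with Koszul signs, classes at $r$ distinct pairwise adjacent vertices, and kills all other tensors.

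The Künneth isomorphism respects the coproduct, and the class in $H_3(\mathcal O(S_n^+))$ is primitive for degree reasons. So the first two arrows send the class of an $r$-clique to the signed sum of its $r!$ orderings. The composite thus acts on $H_{3r}$ as multiplication by $r!$. Together these morphisms give an isomorphism $Q\to\prod_{r\ge1}M_{3r}[3r]$, and this product is a direct sum because each degree occurs only once. ∎

## 6 Synthesis

*Proof of the main result.* Dualize Proposition 4.7, with Lemma 4.8, in the cases $\mathcal O$, $\mathcal B$ and $\mathcal S$. Dualize Proposition 5.7 in case $\mathcal H$. ∎

*Proof of the corollary.* In case $\mathcal H$ we have $M_0=\mathbb C$ and $M_1=M_2=0$.

In the other cases $k\in m\mathbb Z$. To see this, insert an element of color sum $k$ between the points of $a^+a^-$ and append its reflection. So $m=0$ forces $\Gamma=\mathbb Z$. This group permutes the non-empty cliques freely, which gives (a).

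If $m>0$, then $\tau^{2m}=\mathrm{id}$, which gives the first formula in (b). The vertices of $\Delta$ contribute $W_d^\iota$ to $M_d^\tau$. An orbit of edges of length $h<m/2$ contributes to $M_2^\tau$ the fixed space of $\iota\otimes\iota$ on $W_1\otimes W_1$. The orbit of edges of length $m/2$ contributes the fixed space of $x\otimes y\mapsto-\iota(y)\otimes x$. Counting dimensions gives the second formula. ∎

**Remark 6.1.** In degree one the theorem recovers the dimensions in [12]. For orthogonal easy quantum groups it gives, for example, the following.

(a) For the half-liberated quantum group $O_n^*$ we have $k=2$ and $m=1$, and the type is classical and twisted. With $r=\binom{n+1}2-1$, the Poincaré series is
$$\tfrac12(1+t)^{\binom n2}\big((1+t)^r+(1-t)^r\big).$$

(b) For $H_n^+$ we have $\Gamma=(\mathbb Z/2)^{*n}$, no walls cross, and the inner stars form one free orbit. The Poincaré series is $1+t^3$ for $n\ge4$.

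(c) If a category of case $\mathcal H$ contains $aabbaabb$ in both alternating colorings, then $\Delta$ is empty and $H^*(\widehat G)\cong H^*(\Gamma,\mathbb C)$. By the classification in [17], this covers every orthogonal easy quantum group of case $\mathcal H$ other than $H_n^+$.

**Remark 6.2.** Two unitary examples show how the higher degrees differ from the first.

(a) The pair partitions whose blocks join points of equal level and opposite colors form a category [14]. It has $m=0$ and contains all brackets, so $\Delta$ is the complete graph on $\mathbb Z$. Hence $H^1(\widehat G)$ has dimension $n^2$, as for $U_n$ and $U_n^+$, but $H^d(\widehat G)$ is infinite-dimensional for every $d\ge2$.

(b) Fix a non-trivial variety of groups. The partitions which, read as words, are laws of the variety form a category of case $\mathcal H$ to which Remark 6.1(c) applies. Its group $\Gamma$ is the free group of rank $n$ in the variety, and $H^*(\widehat G)\cong H^*(\Gamma,\mathbb C)$.
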